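\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\HJ}{HJ}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Ex}{\mathbb E}
\newcommand{\ev}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{The Hales--Jewett number $\HJ(4,2)$ is at most $64$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every 2-coloring of $[4]^{64}$ has a monochromatic combinatorial line. Lavrov proved this for $[4]^{10^{11}}$, and the best previous dimension, due to Mouhib, was $67$. The proof uses no computer search. We also find the largest proportion of monochromatic lines that can be guaranteed in $[4]^n$, under any weighting of the lines: as $n\to\infty$, it tends to exactly $\frac1{32}$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{root} is a word $w$ of length $n$ over $[t]\cup\{*\}$, where $[t]=\{1,\dots,t\}$. Write $w(i)$ for the point of $[t]^n$ obtained by replacing every star with $i$. If $w$ has at least one star, the points $w(1),\dots,w(t)$ form a \emph{combinatorial line}, whose \emph{length} is the number of stars. Hales and Jewett~\cite{hales63} proved that every $r$-coloring of $[t]^n$ has a monochromatic line once $n$ is large enough. The least such $n$ is denoted $\HJ(t,r)$.

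Apart from trivial cases, the only known value is $\HJ(3,2)=4$, found by Hindman and Tressler~\cite{hindman14}. For the next alphabet, Shelah's general argument~\cite{shelah88} gives a tower of exponentials. Lavrov~\cite{lavrov16} replaced this by $\HJ(4,2)\le10^{11}$, by combining a count along chains with a parity obstruction on fifteen lines. Mouhib~\cite{mouhib-upper} reweighted that argument according to letter counts and obtained $134$, using computer-verified semidefinite certificates. The revised version of that preprint lowers the bound to $67$. In the other direction, $\HJ(4,2)\ge14$ \cite{mouhib-lower}.

We improve the upper bound.

\begin{theorem}\label{thm:main}
Every 2-coloring of $[4]^{64}$ has a monochromatic combinatorial line. Hence $\HJ(4,2)\le64$.
\end{theorem}

We do not determine $\HJ(4,2)$. We do, however, settle the asymptotic counting problem behind all of these upper bounds. Lavrov's estimates correspond to a proportion $\frac1{60}$ of monochromatic lines, and we find the optimal constant.

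\begin{theorem}\label{thm:density}
\textup{(a)} For every $\gamma>0$ there is a finitely supported distribution on lengths with the following property. If $n$ is large and $[4]^n$ is 2-colored, then a uniformly random line, with length drawn from this distribution, is monochromatic with probability at least $\frac1{32}-\gamma$.

\textup{(b)} For every $n$ and every probability distribution on the lines of $[4]^n$, some 2-coloring makes a random line monochromatic with probability at most $\frac1{32}$.
\end{theorem}

The plan of playing chains against parity is Lavrov's. Giving all letter counts the same weight goes back to Lubell~\cite{lubell66} and to the equal-slices measure of Polymath~\cite{polymath12}. Our induction on the number of letters resembles the usual recursion for coboundary expansion; see~\cite{dotterrer12}. The abstract of the revised version of~\cite{mouhib-upper} mentions ``square-parity chains'', which may well include Lemma~\ref{lem:two}, and we claim no priority for that lemma. The main new step is Lemma~\ref{lem:three}, which counts the cancellations between parities along a second chain instead of using a union bound.

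\section{Setup}

Fix a coloring $c:[4]^n\to\mathbb F_2$ and put $f=(-1)^c$. We call a root $w$ \emph{even} if $c(w(1))+\dots+c(w(4))=0$. Let $\ev(w)$ be $1$ if $w$ is even and $0$ otherwise. Roots without stars are allowed, and they are even. Checking the three possible splits of four points between two colors gives
\begin{equation}\label{eq:pairs}
\sum_{1\le i<j\le4}f(w(i))f(w(j))=8\cdot\mathbf 1[w\text{ is monochromatic}]-2\ev(w).
\end{equation}

The \emph{type} of a root is the vector $a=(a_1,a_2,a_3,a_4)$ of its letter counts. We write $|a|$ for the sum of the entries of a vector, so lines have $|a|<n$. Let $e(a)$ be the fraction of roots of type $a$ that are even, and let
\[
E=\sum_{|a|<n}e(a).
\]
We will bound $E$ from above when no line is monochromatic, and from below for every coloring. For $n=64$ the two bounds conflict.

Unless stated otherwise, random choices are uniform. We write $\oplus$ for addition modulo 2 and $y_+=\max(y,0)$. For real $y$, put
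\[
Q(y)=\max_{N=0,1,2,\dots}N(y-N).
\]
Thus $Q(y)=0$ for $y\le1$, and $Q(y)=\lfloor y^2/4\rfloor$ for integers $y\ge0$.

\section{Showing that $E$ is small if no line is monochromatic}

Given $m$ ordered positions, and fixed letters in all other positions, let $w_{hi}$ be the root that reads
\[
1^h\,{*}^{\,i-h}\,2^{m-i}\qquad(0\le h\le i\le m)
\]
on the ordered positions. Then $w_{hi}(1)=w_{ii}$ and $w_{hi}(2)=w_{hh}$.

\begin{lemma}\label{lem:upper}
If no line is monochromatic, then
\[
E\le\frac32\left(\binom{n+3}3-\left\lfloor\frac{(n+2)^2}4\right\rfloor\right).
\]
\end{lemma}

\begin{proof}
Fix $a_3$ and $a_4$, and let $m=n-a_3-a_4$. Place $a_3$ threes and $a_4$ fours at random, and order the other $m$ positions at random. Then $w_{hi}$ is a random root of type $(h,m-i,a_3,a_4)$. We have
\begin{equation}\label{eq:chain}
\sum_{h<i}f(w_{hi}(1))f(w_{hi}(2))=\frac12\Bigl(\sum_{i=0}^mf(w_{ii})\Bigr)^2-\frac{m+1}2,
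\end{equation}
and the square is at least $1$ when $m$ is even.

Take expectations and sum over $(a_3,a_4)$. Each type of line occurs once on the left. The numbers $m+1$ add up to $\binom{n+3}3$, and $m$ is even for $\lfloor(n+2)^2/4\rfloor$ choices of $(a_3,a_4)$. Now add the six such inequalities, one for each pair of letters. By~\eqref{eq:pairs}, their left-hand sides add up to $-2E$.
\end{proof}

\section{Showing that $E$ is large for every coloring}

For a set $S$ of positions, let $w^S$ be the root $w$ with stars written in $S$. When $S$ is a set of positions where $w$ has a 3, and $T$ is a set of positions where $w$ has a 4, define
\[
\chi(w)=\ev(w)\oplus\ev(w^T),\qquad\psi(w)=\chi(w)\oplus\chi(w^S).
\]
We bound $\psi$ from below, then $\chi$, and finally $\ev$.

\subsection{A bound using two letters}

\begin{lemma}\label{lem:two}
Take the roots $w_{hi}$ as above, and let $S$ and $T$ be sets of threes and of fours among the fixed positions. Then
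\[
\sum_{0\le h<i\le m}\psi(w_{hi})\ \ge\ \sum_{i=0}^m\min(i,m-i)\,\psi(w_{ii}).
\]
\end{lemma}

\begin{proof}
Modulo 2, $\psi(w)$ is the sum of the sixteen colors obtained by substituting a letter into $w$, $w^S$, $w^T$ and $w^{S\cup T}$. The terms for the letter 3 cancel in pairs, because substituting 3 undoes the stars in $S$. Likewise the terms for the letter 4 cancel. For $w=w_{hi}$, the terms for the letter 1 depend only on $i$, and those for the letter 2 depend only on $h$. So there are bits $u_i$ and $v_h$ with $\psi(w_{hi})=u_i\oplus v_h$ whenever $h\le i$.

For each $i$ with $\psi(w_{ii})=0$, flip $u_i$ if $i\le m/2$, and flip $v_i$ otherwise. This flip affects $\min(i,m-i)$ pairs of distinct indices. After all the flips we have $v_i\ne u_i$ for every $i$, so $u_i\oplus v_h=1$ exactly when $u_i=u_h$. Among $m+1$ bits there are at least $\lfloor m^2/4\rfloor=\sum_i\min(i,m-i)$ equal pairs. Subtracting the number of affected pairs proves the lemma.
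\end{proof}

\subsection{Extending the bound to three letters}

For an integer $\nu\ge0$, write $\nu=2p+\delta$ with $\delta\in\{0,1\}$. Define $X(0)=X(1)=0$ and, for $\nu\ge2$,
\begin{equation}\label{eq:X}
X(\nu)=\frac1p\left(\left\lceil\frac{\nu^2(\nu^2-4)}{48}\right\rceil-\binom{\nu-p+2}4+2\sum_{\mu=0}^pX(\mu)\right).
\end{equation}
Also define $D_\nu(0)=0$ and
\begin{equation}\label{eq:D}
D_\nu(x)=x-\frac{(3x-\delta)^2-4}{16p}\qquad\text{for integers }1\le x\le\nu/3.
\end{equation}
Note that $D_\nu(x)\le x$. Below, $b=(b_1,b_2,b_3)$ ranges over triples of nonnegative integers.

\begin{lemma}\label{lem:three}
Let $d\ge1$ and $0\le\nu\le n-d$. Let $g(b)$ be the expectation of $\chi(w)$, where $w$ is a random root of type $(b,n-\nu)$ and $T$ is a random set of $d$ of its fours. Then
\[
\sum_{|b|<\nu}g(b)+\sum_{|b|=\nu}D_\nu(\min b)\,e(b,n-\nu-d)\ \ge\ X(\nu).
\]
\end{lemma}

\begin{proof}
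We use induction on $\nu$, for all $n$ and all colorings at once. The cases $\nu\le1$ are trivial, so let $\nu\ge2$.

For each $b$ with $|b|=\nu$, put $r=b_3$ and $\tau=\min(b_1,b_2)$. Choose a random point $z$ of type $(b,n-\nu)$, a random set $T$ of $d$ of its fours, and a random order of its threes. For $0\le k\le r$, let $\chi_k$ be the value of $\chi$ on $z$ with its first $k$ threes starred. Put
\[
N=\chi_1+\dots+\chi_r,\qquad\eta=\ev(z^T).
\]
Then
\[
\chi_0=1-\eta,\qquad\Ex\eta=e(b,n-\nu-d),\qquad\Ex N=\sum_{k=1}^rg(b_1,b_2,r-k).
\]
Moreover, $\chi_k\oplus\chi_{k+j}$ is distributed as $\psi(w)$ for a random root $w$ of type $(b_1,b_2,r-k,n-\nu)$, with random sets $S$ and $T$ of sizes $j$ and $d$.

Fix $1\le j\le a_3\le\nu$. Apply Lemma~\ref{lem:two} with $a_3$ random threes, $n-\nu$ random fours, a random order of the other positions, and random $S$ and $T$ of sizes $j$ and $d$. Take expectations and sum over $j$ and $a_3$. On the left, each $b$ and each pair $1\le k<k+j\le r$ occur once, and $N(r-N)$ of these pairs have $\chi_k\ne\chi_{k+j}$. On the right we get the pairs with $k=0$, with weight $\tau$. Hence $\sum_{|b|=\nu}\Ex\Phi\ge0$, where
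\[
\Phi=N(r-N)-\tau\,\bigl|\{1\le j\le r:\chi_j\ne\chi_0\}\bigr|=
\begin{cases}
N(r+\tau-N)-r\tau&\text{if }\eta=0,\\
N(r-\tau-N)&\text{if }\eta=1.
\end{cases}
\]
Let $\pi=\min(p,r+\tau-1)$. Since $Q(r\pm\tau-\pi)=Q(r\pm\tau-p)$, we have
\begin{equation}\label{eq:Phi}
\Phi\le\pi N-r\tau+Q(r+\tau-p)+\eta\bigl(r\tau-Q(r+\tau-p)+Q(r-\tau-p)\bigr).
\end{equation}
Grouping the triples by $m=b_1+b_2$, or by $M=\max(b_1,b_2)=\nu-r-\tau$, gives
\begin{align*}
\sum_{|b|=\nu}r\tau&=\sum_{m=0}^\nu(\nu-m)\left\lfloor\frac{m^2}4\right\rfloor=\left\lceil\frac{\nu^2(\nu^2-4)}{48}\right\rceil,\\
\sum_{|b|=\nu}Q(r+\tau-p)&\le\sum_{M\ge0}(2M+1)\,Q(\nu-p-M)=\binom{\nu-p+2}4.
\end{align*}

When $r+\tau\le p$, the coefficient $\pi$ is less than $p$, and we use the spare weight for the induction hypothesis. For each $0\le\mu\le p$, freeze $\nu-\mu$ random positions to the letter 1 and apply the hypothesis for $\mu$ to the remaining positions. After averaging and using $D_\mu(x)\le x$, we get
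\[
\sum_{\substack{|b|<\nu\\ b_1\ge\nu-\mu}}g(b)+\sum_{\substack{|b|=\nu\\ b_1>\nu-\mu}}(\min b)\,e(b,n-\nu-d)\ \ge\ X(\mu).
\]
The same holds for the letter 2. Add these $2(p+1)$ inequalities to the one obtained by summing~\eqref{eq:Phi}. Each term $g(b_1,b_2,r-k)$ gains the coefficient $(p+1-r-\tau)_+$, which brings its total to exactly $p$. Therefore
\begin{equation}\label{eq:unsym}
p\sum_{|b|<\nu}g(b)+\sum_{|b|=\nu}\Delta(b)\,e(b,n-\nu-d)\ \ge\ pX(\nu),
\end{equation}
where, with $x=\min b=\min(r,\tau)$,
\[
\Delta(b)=r\tau-Q(r+\tau-p)+Q(r-\tau-p)+x(p-r-\tau)_+.
\]

It remains to bound $\Delta$. Put $y=\max(r,\tau)$, and note that $\tau\le p$. There are three cases.
\begin{itemize}
\item If $y\le p-x$, then $\Delta=px-x^2$.
\item If $p-x<y\le p+x$, then $\Delta\le xy-\frac14\bigl((x+y-p)^2-1\bigr)=px-\frac14(p+x-y)^2+\frac14$.
\item If $y>p+x$, then $y=r$ and $\Delta=r\tau-\tau(r-p)=px$.
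\end{itemize}
In particular $\Delta=0$ if $x=0$. In all cases,
\[
\Delta\le px-G(y)+\tfrac14,\qquad\text{where }G(y)=\min\bigl(x,\tfrac12(p+x-y)_+\bigr)^2.
\]

Now average~\eqref{eq:unsym} over the three choices of the letter among $1,2,3$ that plays the part of 3. If the entries of $b$ are $1\le x\le y_1\le y_2$, then $y$ takes the values $y_1,y_1,y_2$. Put $s_i=\frac12(p+x-y_i)$ and $\kappa=\frac14(3x-\delta)$, so that $s_1\ge s_2$ and $s_1+s_2=2\kappa$.

If $s_1\ge x$, then $2G(y_1)=2x^2\ge3\kappa^2$. Otherwise $0\le s_2\le\kappa\le s_1<x$, and
\[
2G(y_1)+G(y_2)=2s_1^2+s_2^2\ge3\kappa^2.
\]
In either case the average of $\Delta$ is at most $px-\kappa^2+\frac14=pD_\nu(x)$. Dividing by $p$ finishes the induction.
\end{proof}

\subsection{Extending the bound to four letters}

We treat the lines in blocks, according to their number of fours.

\begin{lemma}\label{lem:four}
Let $L\ge7$ and $\max(L,3L-16)\le\nu_0\le n$, and put $t_0=n-\nu_0$. For $1\le\rho<L$, let
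\begin{equation}\label{eq:Y}
Y_\rho=\sum_{|b|=\nu_0-\rho}Q\bigl(\rho-L+3+D_{\nu_0-\rho}(\min b)\bigr).
\end{equation}
Then
\[
(L-3)\sum_{\substack{|a|<n\\ t_0\le a_4<t_0+L}}e(a)\ \ge\ \sum_{\rho=1}^{L-1}\bigl(\rho X(\nu_0-\rho)-Y_\rho\bigr)-2\binom{\nu_0-L+3}3+\frac{\nu_0-L+3}2\binom{L-4}3.
\]
\end{lemma}

\begin{proof}
Let $I=\{t_0,\dots,t_0+L-1\}$. For each $b$ with $|b|<\nu_0$, put $\rho=\nu_0-|b|$ and $x=\min b$. Choose a random point of type $(b,t_0+\rho)$, and turn its fours into stars one at a time, in random order. This produces one line of type $(b,t)$ for each $t<t_0+\rho$. Let $N$ be the number of even lines among those with $t\in I$.

Sum Lemma~\ref{lem:three} over all pairs $s<t$ in $I$, with $\nu=n-t$ and $d=t-s$. The term $g(b)$ is the probability that exactly one of our two lines of types $(b,s)$ and $(b,t)$ is even. Therefore
\begin{equation}\label{eq:block}
\sum_{\rho=1}^{L-1}\rho X(\nu_0-\rho)\ \le\sum_{b:\ \rho\ge L}\Ex\bigl[N(L-N)\bigr]+\sum_{b:\ \rho<L}\Ex\bigl[N(\rho+D_{\nu_0-\rho}(x)-N)\bigr].
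\end{equation}

The first sum on the right has $\binom{\nu_0-L+3}3$ terms, and $N(L-N)\le(L-3)N+2$. In the second sum,
\[
N\bigl(\rho+D_{\nu_0-\rho}(x)-N\bigr)\le(L-3)N+Q\bigl(\rho-L+3+D_{\nu_0-\rho}(x)\bigr).
\]
The left-hand side here is also at most $(\rho+x-1)N$, and we use this bound instead when $\rho+x<L-2$. For a type of line $a=(b,a_4)$ with $a_4\in I$, put $\sigma(a)=(L-2-\rho-x)_+$. Then~\eqref{eq:block} gives
\begin{equation}\label{eq:slack}
\sum_{\substack{|a|<n\\ a_4\in I}}\bigl(L-3-\sigma(a)\bigr)e(a)\ \ge\ \sum_{\rho=1}^{L-1}\bigl(\rho X(\nu_0-\rho)-Y_\rho\bigr)-2\binom{\nu_0-L+3}3.
\end{equation}

We spend the leftover weights $\sigma(a)$ on Lavrov's parity obstruction~\cite{lavrov16}. It says that in any 2-coloring of $[4]^4$, at least one of the fifteen lines $(1,2,3,4)^J$, $\emptyset\ne J\subseteq[4]$, is even. (This is also the case $m=2$ of Lemma~\ref{lem:two}.) Averaging over 4-dimensional subcubes, we get
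\begin{equation}\label{eq:fifteen}
\sum_{\emptyset\ne J\subseteq[4]}e\bigl(y+\mathbf 1_{[4]\setminus J}\bigr)\ge1\qquad\text{for every type $y$ with }|y|=n-4.
\end{equation}
For $y_4\in I$, give~\eqref{eq:fifteen} the weight $\omega(y)/6$, where
\[
\omega(y)=\bigl(L-6-(y_4-t_0)-\min(y_1,y_2,y_3)\bigr)_+.
\]

Suppose that $\omega(y)>0$ and $a=y+\mathbf 1_{[4]\setminus J}$. Then $a_4\in I$ and $\rho=y_4-t_0+1+|J\cap[3]|$. Also $x\le\min(y_1,y_2,y_3)+1$, and $x=\min(y_1,y_2,y_3)$ if $J\supseteq[3]$. It follows that $\sigma(a)\ge\omega(y)$. A type of line of length $k$ arises from at most $\binom4k\le6$ choices of $y$, so
\[
\sum_a\sigma(a)e(a)\ \ge\ \frac16\sum_y\omega(y).
\]
Finally, put $\beta=y_4-t_0$ and $\xi=\min(y_1,y_2,y_3)$. For $\beta+\xi<L-6$ there are $3(\nu_0-4-\beta-3\xi)$ types $y$ with these values, and hence
\[
\sum_y\omega(y)=\sum_{\beta+\xi<L-6}3(\nu_0-4-\beta-3\xi)(L-6-\beta-\xi)=3(\nu_0-L+3)\binom{L-4}3.
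\]
Adding the resulting bound to~\eqref{eq:slack} proves the lemma.
\end{proof}

\section{Finishing the proof of Theorem~\ref{thm:main}}

Let $n=64$, and suppose that no line is monochromatic. Lemma~\ref{lem:upper} gives
\[
E\le\tfrac32(47905-1089)=70224.
\]

Apply Lemma~\ref{lem:four} with $(\nu_0,L)=(64,18)$, $(46,14)$, $(32,12)$ and $(20,10)$. These choices cover the disjoint ranges $0$--$17$, $18$--$31$, $32$--$43$ and $44$--$53$ of $a_4$.

Table~\ref{table} lists the numbers we need, computed from \eqref{eq:X}, \eqref{eq:D} and~\eqref{eq:Y}. To evaluate~\eqref{eq:Y}, note that the number of triples with $|b|=\nu$ and $\min b=x$ is $3(\nu-3x)$ if $\nu>3x$, and is $1$ if $\nu=3x$. For example, in the last block $D_{11}$ takes the values $0$, $1$, $1.7375$, $2.25$, so
\[
Y_9=33\,Q(2)+24\,Q(3)+15\,Q(3.7375)+6\,Q(4.25)=160.125.
\]

\begin{table}[ht]
\centering
\begin{tabular}{r|rr|rr|rr|rr}
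$(\nu_0,L)$&\multicolumn2{c|}{$(64,18)$}&\multicolumn2{c|}{$(46,14)$}&\multicolumn2{c|}{$(32,12)$}&\multicolumn2c{$(20,10)$}\\
$\rho$&$X$&$Y$&$X$&$Y$&$X$&$Y$&$X$&$Y$\\\hline
1&9680&0&3515&0&1141&0&257&0\\
2&9200&0&3274&0&1029&0&217&0\\
3&8785&0&3065&10&932&0&182&0\\
4&8335&10&2845&10&835&0&151&0\\
5&7946&50&2655&60&750&10&124&10\\
6&7526&130&2456&140&666&40&100&10\\
7&7163&330&2283&340&594&110&79&40\\
8&6772&570&2103&570&522&210&61&90\\
9&6433&1070&1948&980&461&400&46&170\\
10&6069&1570&1786&1430&401&620&&\\
11&5754&2500&1647&2150&349&970&&\\
12&5417&3380&1503&2870&&&&\\
13&5125&4830&1378&3950&&&&\\
14&4813&6190&&&&&&\\
15&4544&8250&&&&&&\\
16&4256&10170&&&&&&\\
17&4008&12910&&&&&&\\\hline
$\sum\rho X$, $\sum Y$&862262&51960&180913&12510&37413&2360&4516&320
\end{tabular}
\medskip
\caption{The values $X(\nu_0-\rho)$, rounded down to integers, and $Y_\rho$, rounded up to multiples of $10$.}
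\label{table}
\end{table}

Adding the four inequalities, we obtain
\begin{align*}
E&\ge\frac{862262-51960-36848+8918}{15}+\frac{180913-12510-13090+2100}{11}\\
&\qquad+\frac{37413-2360-3542+644}9+\frac{4516-320-572+130}7\\
&>52158+14310+3572+536=70576.
\end{align*}
This contradicts $E\le70224$, and Theorem~\ref{thm:main} follows. \qed

\section{Proving Theorem~\ref{thm:density}}

\subsection{The lower bound}

We repeat the argument above with chains of widely separated lengths, which removes the losses at the boundary.

Let $F_L$ be the distribution of $i-h$ for a random pair $h<i$ in $\{0,\dots,L\}$. Fix a large integer $R$. Choose $s\in[R^2]$ and $t\in[R]$ at random, and then independently choose
\[
d\sim F_{R^s},\qquad j\sim F_{R^{s+t}},\qquad k\sim F_{R^{s+t+1}}.
\]
The distribution in part~(a) will be that of $d$. Let $\bar e$ be the probability that a random line of length $d$ is even. We write $\lesssim$, $\gtrsim$ and $\approx$ for relations that hold up to $O(1/R)+o(1)$, where $o(1)\to0$ as $n\to\infty$ with $R$ fixed, uniformly in the coloring.

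We use three facts about total variation distance.
\begin{enumerate}
\item[(i)] The laws of $d$, $j$ and $k$ are within $O(1/R)$ of one another. For $j$ and $k$ this remains true given $s$ and $d$.
\item[(ii)] Given $s$ and $t$, shifting $k$ by at most $R^{s+t}$ changes its law by $O(1/R)$.
\item[(iii)] Choose a random point, and then random disjoint sets of bounded sizes among the positions carrying prescribed letters. This is within $o(1)$ of choosing the sets first, writing the prescribed letters in them, and filling the other positions at random. Indeed, the likelihood ratio tends to $1$ in probability.
\end{enumerate}
We also use the following inequality. Among $L+1$ bits with mean $\alpha$, the fraction of unequal pairs is
\begin{equation}\label{eq:tangent}
2\alpha(1-\alpha)+O(1/L)\le2(1-2\theta)\alpha+2\theta^2+O(1/L)\qquad\text{for every real }\theta.
\end{equation}

Take a random point $z\in[4]^n$, a random set $T$ of $d$ of its fours, and a random order of its threes. Define $\chi_0,\chi_1,\dots$ and $\eta$ as in the proof of Lemma~\ref{lem:three}. With probability $1-o(1)$ there are enough threes and fours to do so, and $\Ex\eta\approx\bar e$.

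Apply Lemma~\ref{lem:two} to $m=R^{s+t+1}$ random ordered positions, with random sets $S$ and $T$ of sizes $j$ and $d$, and random letters elsewhere. By~(iii), and then by~(i),
\[
2\Pr[\chi_k\ne\chi_{k+j}]\gtrsim\Pr[\chi_0\ne\chi_j]=\Ex\bigl[1-\eta-(1-2\eta)\chi_j\bigr]\approx\Ex\bigl[1-\eta-(1-2\eta)\chi_k\bigr].
\]
Next apply~\eqref{eq:tangent} to $\chi_k,\dots,\chi_{k+L}$, with $L=R^{s+t}$ and $\theta=(1-\eta)/4$. By~(ii),
\[
\Pr[\chi_k\ne\chi_{k+j}]\lesssim\Ex\bigl[(1+\eta)\chi_k+\tfrac18(1-\eta)\bigr].
\]
When we combine these two inequalities, the terms in $\eta\chi_k$ cancel, and we are left with
\begin{equation}\label{eq:chi-lower}
\Ex\chi_k\gtrsim\tfrac14(1-\bar e).
\end{equation}

Now order the fours of $z$ at random, and let $\ev_i$ be the value of $\ev$ on $z$ with its first $i$ fours starred. By~(iii), $\Ex\chi_k\approx\Pr[\ev_k\ne\ev_{k+d}]$. Apply~\eqref{eq:tangent} to $\ev_k,\dots,\ev_{k+L}$, with $L=R^s$ and $\theta=\frac18$. By (i) and~(ii),
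\[
\Ex\chi_k\lesssim\tfrac32\bar e+\tfrac1{32}.
\]
Together with~\eqref{eq:chi-lower}, this gives $\bar e\gtrsim\frac18$.

Finally, use~\eqref{eq:chain} with $m=R^s$ random ordered positions and random letters elsewhere. By~(iii), each of the six products in~\eqref{eq:pairs} has expectation $\gtrsim0$ on a random line of length $d$. So such a line is monochromatic with probability $\gtrsim\bar e/4\gtrsim\frac1{32}$. Taking $R$ large proves part~(a).

\subsection{The upper bound}

Give each position an independent random label in the field $\mathbb F_8$. For a point $z$, let $U$ be the set of positions with letter 1 or 2, and let $V$ be the set of positions with letter 1 or 3. Let $A$ and $B$ be the sums of the labels over $U$ and over $V$. Choose independent random functions $u$ and $v$ from sets of positions to $\mathbb F_2$, and put
\[
c(z)=\Tr(A^6B)+u(U)+v(V),
\]
where $\Tr:\mathbb F_8\to\mathbb F_2$ is the trace. (The first term is Dillon's bent function~\cite{dillon74}.)

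Fix a line, and let $\lambda$ be the sum of the labels of its starred positions. Along the line, $(A,B)$ takes the values
\[
(A_0+\lambda,B_0+\lambda),\quad(A_0+\lambda,B_0),\quad(A_0,B_0+\lambda),\quad(A_0,B_0)
\]
for some $A_0$ and $B_0$. Each of $U$ and $V$ takes two values, twice each. So the sum of the four colors is
\[
\Tr\bigl(\lambda((A_0+\lambda)^6+A_0^6)\bigr)=\Tr\bigl(\lambda^7+\lambda^3A_0^4+\lambda^5A_0^2\bigr)=\Tr(\lambda^7),
\]
because $(\lambda^5A_0^2)^2=\lambda^3A_0^4$. This sum is $1$ if $\lambda\ne0$ and $0$ if $\lambda=0$. Hence the line is even with probability $\frac18$.

Given the labels, $u$ and $v$ add to the four colors a uniformly random vector in the span of $1100$, $0011$, $1010$ and $0101$. This span consists of all eight even patterns, and two of them are constant. So every line is monochromatic with probability exactly $\frac18\cdot\frac14=\frac1{32}$. Averaging over the given distribution on lines proves part~(b). \qed

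\medskip

The same coloring shows how far the method can go. It has $\Ex E=\frac18\binom{n+3}4$, which is below the bound of Lemma~\ref{lem:upper} for all $n\le46$. So no lower bound on $E$ that is valid for every coloring can be combined with that lemma to bring the upper bound on $\HJ(4,2)$ below $47$.

\end{document}
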